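\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\Br{\mathrm{Br}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Div{\mathrm{Div}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Mor{\mathrm{Mor}}
\newcommand\alg{\mathrm{alg}}
\newcommand\RG{\mathrm{R}\Gamma}
\renewcommand\H{\mathrm{H}}
\renewcommand\P{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\G{\mathbb G}
\newcommand\Ga{\Gamma}
\newcommand\fG{\mathfrak G}
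\newcommand\fh{\mathfrak h}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\sA{\mathcal A}
\newcommand\sD{\mathcal D}
\newcommand\sH{\mathcal H}
\newcommand\sL{\mathcal L}
\newcommand\ov{\overline}

\title{The Brauer group of the surface defined by\\ an arbitrary pair of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the geometric Picard group and the whole Brauer group of every smooth surface $F(x_0,x_1)=G(x_2,x_3)$ over any field of characteristic zero, in terms of the generalised Jacobians of the curves $F=1$ and $G=1$. Gvirtz-Chen and Skorobogatov had computed the algebraic part under hypotheses on the field, the Galois groups and the Jacobians. For forms with large and independent Galois groups, we show that the hypothesis on the Jacobians can be dropped exactly when the degree is a prime power $\geq 5$. We also give a criterion for the vanishing of the transcendental part that applies over number fields.
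\end{abstract}

\section{Introduction}

Fix a field $k$ of characteristic zero and put $\Ga=\Gal(\bar k/k)$. A bar denotes base change to $\bar k$. Two binary forms $F$ and $G$ over $k$ of degree $d\geq2$, with non-zero discriminants, define a smooth surface
\[
X\subset\P^3_k,\qquad F(x_0,x_1)=G(x_2,x_3).
\]
As usual, $\Br_0(X)$ is the image of $\Br(k)$ in $\Br(X)$, and $\Br_1(X)$ is the kernel of $\Br(X)\to\Br(\ov X)$. The quotient $\Br_1(X)/\Br_0(X)$ is the kernel of the Hochschild--Serre differential $d_{1,1}\colon\H^1(k,\Pic(\ov X))\to\H^3(k,\bar k^\times)$. The $d^2$ lines on which $F=G=0$ span a subgroup $\Lambda\subset\Pic(\ov X)$, which contains the hyperplane class $h$. We write $k_F$ for the splitting field of $F$ and $\Gal(F)$ for its Galois group.

Gvirtz-Chen and Skorobogatov \cite[Thm.~1.1]{GS} computed $\H^1(k,\Pic(\ov X))$ and $d_{1,1}$ under four assumptions: $k$ is Hilbertian, $F$ and $G$ are irreducible, $k_F\cap k_G=k$, and there is no non-zero homomorphism between the Jacobians of $y^d=F$ and $z^d=G$ over $\bar k$. (The last one is stated there as non-isogeny; see Remark \ref{literal}.) Their answer is the group $\H^1(k,\Lambda)$, which they identify with an explicit group $\Pi_{f,g}$ depending only on the two permutation groups. In \cite[Thm.~4.1]{GS} the first and last assumptions are traded for multiplying $G$ by a sufficiently general constant. The transcendental part is known to vanish when this constant is an indeterminate, see \cite[Thm.~1.4]{GS} and \cite[Thm.~5.1]{CTS}. Diagonal surfaces are studied in \cite{GS22}.

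We remove all four assumptions, and compute $\Br(X)/\Br_0(X)$ rather than its algebraic part. Let $C_F$ be the plane curve $y^d=F(x_0,x_1)$, let $V_F\subset C_F$ be given by $y=0$, and let $U_F=C_F\setminus V_F$ be the affine curve $F=1$. The generalised Jacobian $A_F$ of $C_F$ with modulus $V_F$ is an extension
\[
0\to T_F\to A_F\to J_F\to0,\qquad T_F=\mathrm R_{V_F/k}(\G_m)/\G_m,
\]
of the Jacobian $J_F$ by a torus. In cohomology, an algebraic group stands for its group of $\bar k$-points; homomorphisms of algebraic groups are taken over $\bar k$.

The group $\mu_d$ acts on $\ov U_F$ by scaling, so $\fG=\mu_d\rtimes\Ga$ acts on $U_F(\bar k)$ and on $A_F(\bar k)$. For $x\in U_F(\bar k)$ the cocycle $g\mapsto[gx-x]$ has a class $c_F\in\H^1(\fG,A_F)$, independent of $x$. Let $e_n\in\H^2(\fG,A_F[n])$ be the image of $c_F$ under the connecting map for multiplication by $n$. Consider the $\Ga$-module
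\[
\sH=\varinjlim_n\Hom_{\mu_d}(A_F[n],A_G[n]),
\]
where the transition maps are given by composition with $m\colon A_F[mn]\to A_F[n]$. Restricting homomorphisms to torsion points gives subgroups
\[
\sH_k=\Hom_{\fG}(A_F,A_G)\otimes\Q/\Z\ \subset\ \sH_\alg=\Hom_{\mu_d}(A_F,A_G)\otimes\Q/\Z\ \subset\ \sH.
\]
An element of $\sH^\Ga$ is a $\fG$-equivariant homomorphism $\varphi\colon A_F[n]\to A_G[n]$. We put $\beta(\varphi)=\varphi_*(e_n)\in\H^2(\fG,A_G)$. The map $\beta$ vanishes on $\sH_k$, because $e_n$ dies in $\H^2(\fG,A_F)$. By Lemma \ref{triv} there is an exact sequence
\begin{equation}\label{chi}
0\to\H^2(k,T_G)\to\H^2(\fG,A_G)\stackrel{\chi}{\longrightarrow}\Hom(\Ga,\Z/d).
\end{equation}
Define
\[
\Pi(F,G)=\{\varphi\in\sH^\Ga\ :\ \chi(\beta(\varphi))=0\}/\sH_k,
\]
and let $\Pi_\alg(F,G)$ be the subgroup represented by elements of $\sH_\alg$. Let $\Delta$ be the composition
\[
\Pi(F,G)\stackrel{\beta}{\longrightarrow}\H^2(k,T_G)\longrightarrow\H^3(k,\bar k^\times),
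\]
where the second arrow is the connecting map for the presentation of $T_G$ above.

\begin{theo}\label{main}
Let $k$ be any field of characteristic zero, and let $F$ and $G$ be any binary forms of degree $d\geq 2$ over $k$ with non-zero discriminants.

{\rm(i)} There are isomorphisms of $\Ga$-modules
\[
\Pic(\ov X)/\Z h\cong\Hom_{\mu_d}(A_F,A_G),\qquad \Br(\ov X)\cong\sH/\sH_\alg.
\]

{\rm(ii)} $\H^1(k,\Pic(\ov X))\cong\Pi_\alg(F,G)$, and $d_{1,1}$ is the restriction of $\pm\Delta$.

{\rm(iii)} $\Br(X)/\Br_0(X)\cong\Ker(\Delta)$, compatibly with {\rm(i)} and {\rm(ii)}. In particular, if $k$ is a number field, then $\Br(X)/\Br_0(X)\cong\Pi(F,G)$.
\end{theo}

The $\Ga$-module $\Pic(\ov X)$ itself is given in Theorem \ref{Pic}. The classes found in \cite{GS} correspond to those $\varphi$ which take values in the torus $T_G$, see Lemma \ref{torus}.

The description of $\Pic(\ov X)\otimes\Q$ by homomorphisms of Jacobians goes back to Sasakura \cite{Sas}; see \cite{BS,Ulm} for related results. Brauer groups of products and of Kummer surfaces were expressed through homomorphisms of torsion points by Skorobogatov and Zarhin \cite{SZ12,SZ14}; see also \cite{Nav}. Comparison with $C_F\times C_G$ in this spirit accounts for the primes not dividing $d$ (Remark \ref{coprime}). The generalised Jacobians are needed for the primes dividing $d$, where the gluing with $\Lambda$ and the descent from $\bar k$ to $k$ are both non-trivial.

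\subsubsection*{Large Galois groups}

If $F$ and $G$ are irreducible, $k_F\cap k_G=k$, and $\Gal(F)$ is primitive and not cyclic, then $\Pi_{f,g}=0$ by \cite[Prop.~1.3]{GS}. One would like to conclude that $\Br_1(X)=\Br_0(X)$ without checking anything about Jacobians. The next two theorems say exactly when this is possible, first for symmetric and alternating groups and then in prime degree.

\begin{theo}\label{alt}
{\rm(i)} Let $d\geq5$ be a power of a prime $p$. Assume that $k_F\cap k_G=k$ and that $\Gal(F)$ contains the alternating group $\mathfrak A_d$. Then $\H^1(k,\Pic(\ov X))=0$, and $\Br(X)/\Br_0(X)$ has no $p$-torsion.

{\rm(ii)} For every other $d\geq4$ there are forms $F$ and $G$ over a number field $k$, with $k_F\cap k_G=k$ and both Galois groups equal to $\mathfrak S_d$ (to $\mathfrak A_4$ if $d=4$), such that $\Br_1(X)\neq\Br_0(X)$.
\end{theo}

\begin{theo}\label{prime}
Let $d=p$ be an odd prime, and let $F$ and $G$ be irreducible with $k_F\cap k_G=k$.

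{\rm(i)} The conclusions of Theorem \ref{alt} {\rm(i)} hold if $\Gal(F)$ is not solvable. They also hold if $\mu_p\subset k$ and $\Gal(F)$ is neither cyclic nor dihedral.

{\rm(ii)} For each pair of groups which are cyclic of order $p$ or dihedral of order $2p$, there are such forms with these Galois groups, over a number field containing $\mu_p$, for which $\H^1(k,\Pic(\ov X))\not\simeq\Pi_{f,g}$.
\end{theo}

In particular, no formula for $\Br_1(X)/\Br_0(X)$ that involves only the Galois groups can hold in general. The proofs of the positive statements follow the method of Zarhin \cite{Z1,Z2}, whose theorems on homomorphisms of superelliptic Jacobians, combined with \cite{GS}, give the vanishing of $\H^1(k,\Pic(\ov X))$ in some of these cases.

\subsubsection*{Twists and diagonal surfaces}

Call a discrete valuation $v\colon k^\times\twoheadrightarrow\Z$ \emph{admissible} if its residue characteristic is zero or a prime $p>d\,v(p)+1$. A form has \emph{good reduction} at $v$ if its coefficients are integral and its discriminant is a unit.

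\begin{theo}\label{twist}
Assume that one of the following conditions holds.

{\rm(a)} $G=aG_0$, and the integers $v(a)$ generate $\Z/d$ as $v$ runs over the admissible valuations at which $F$ and $G_0$ have good reduction.

{\rm(b)} $X$ is given by $x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0$, and the vectors $(v(a_1),v(a_2),v(a_3))$ generate $(\Z/d)^3$ as $v$ runs over the admissible valuations.

Then $\Br(X)=\Br_1(X)$ and $\H^1(k,\Lambda)\cong\H^1(k,\Pic(\ov X))$.
\end{theo}

For example, over $\Q$ condition (a) holds as soon as $a$ is exactly divisible by one prime $p>d+1$ of good reduction for $F$ and $G_0$. For such surfaces the formulae of \cite{GS} compute the entire Brauer group.

\begin{cor}\label{fg}
Let $k$ be finitely generated over $\Q$, and fix $F$ and $G_0$. There is a finite subgroup $\Sigma\subset k^\times/k^{\times d}$ such that the conclusions of Theorem \ref{twist} hold for the surface $F=aG_0$ whenever the class of $a$ has order $d$ modulo $\Sigma$.
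\end{cor}

\subsubsection*{Outline of paper}

In \S\ref{s2} we fibre $X$ into twists of $C_G$ and compute $\Pic(\ov X)$. In \S\ref{s3} the same fibration reduces the cohomology of $X$ to that of a curve, and we prove Theorem \ref{main}. Theorem \ref{twist} and Corollary \ref{fg} are proved in \S\ref{s4}. The first parts of Theorems \ref{alt} and \ref{prime} are proved in \S\ref{s5}, and the second parts in \S\ref{s6}.

\section{Reduction to generalised Jacobians}\label{s2}

If $V$ is a closed subscheme of a scheme $Z$, we write $\Pic(Z,V)$ for the group of classes of pairs $(\sL,\tau)$, where $\sL$ is a line bundle on $Z$ and $\tau$ is a trivialisation of $\sL|_V$. The functor $S\mapsto\Pic(C_G\times S,V_G\times S)$ is represented by a group scheme $P_G$, and the pairs it classifies have no non-trivial automorphisms \cite[Ch.~8]{BLR}. The degree gives an exact sequence
\begin{equation}\label{deg}
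0\to A_G\to P_G\to\Z\to0,
\end{equation}
whose connecting map sends $1$ to $c_G$. For $x_*\in U_F(\bar k)$, let $\iota\colon\ov U_F\to\ov A_F$ be the map $x\mapsto[x-x_*]$. We use two classical facts \cite[Ch.~I, V, VI]{Ser}.

\smallskip
(A) Every morphism from $\ov U_F$ to a semi-abelian variety is $\phi\circ\iota$ plus a constant, for a unique homomorphism $\phi$.

(B) For an abelian group $N$ killed by $n$, pulling back the isogeny $n\colon A_F\to A_F$ along $\iota$ gives an isomorphism $\Hom(A_F[n],N)\cong\H^1(\ov U_F,N)$. It does not depend on $x_*$.

\begin{lem}\label{triv}
The Tate cohomology groups of $\mu_d$ with coefficients in $P_G$ vanish, and $P_G^{\mu_d}$ consists of all pairs $(\O(m),\tau)$. We have $A_G^{\mu_d}=T_G$ and $\H^2(\mu_d,A_G)=0$. The group $\H^1(\mu_d,A_G)$ is cyclic of order $d$, generated by $c_G$. There is an exact sequence $(\ref{chi})$.
\end{lem}

\begin{proof}
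Let $\mathcal K=\bar k(C_G)$, and let $\mathcal K_1\subset\mathcal K^\times$ be the group of functions equal to $1$ on $V_G$. There are exact sequences of $\mu_d$-modules
\[
0\to\mathcal K_1\to\Div(\ov U_G)\to P_G\to0,\qquad
0\to\mathcal K_1\to\mathcal K^\times\to\prod_{v\in \ov V_G}\mathcal K_v^\times/(1+\mathfrak m_v)\to0.
\]
The module $\Div(\ov U_G)$ is free, since $\mu_d$ acts freely on $\ov U_G$. Each point of $\ov V_G$ is fixed by $\mu_d$. The Tate cohomology of $\mathcal K^\times$ and of each completion $\mathcal K_v^\times$ vanishes, by Hilbert's Theorem 90 and the vanishing of the Brauer groups of $\bar k(t)$ and $\bar k((t))$. The groups $1+\mathfrak m_v$ are uniquely divisible. This proves the first claim.

In particular, every element of $P_G^{\mu_d}$ is a norm. An orbit in $\ov U_G$ is cut out by a line, so the underlying bundle of a norm is some $\O(m)$. Conversely, $\mu_d$ fixes $T_G$ and the class of an orbit, so it fixes every pair $(\O(m),\tau)$. The claims about $A_G$ now follow from (\ref{deg}).

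Finally, consider the Hochschild--Serre spectral sequence for $\mu_d\subset\fG$. The class $c_G$ shows that $\H^1(\fG,A_G)\to\H^1(\mu_d,A_G)$ is onto. Hence $\Ga$ acts trivially on the target, and $\H^2(k,T_G)$ injects into $\H^2(\fG,A_G)$. As $\H^2(\mu_d,A_G)=0$, the cokernel embeds into $\H^1(\Ga,\Z/d)$.
\end{proof}

The next lemma is well known, cf.\ \cite{WXY}. Let $\sigma$ be the sum of the points of $\ov V_G$, and let a superscript $0$ denote the elements of degree zero.

\begin{lem}\label{fixed}
The group $\Pic(\ov C_G)^{\mu_d}$ is generated by the points of $\ov V_G$, and there is an isomorphism of $\Ga$-modules $J_G^{\mu_d}\cong(\Z/d)[\ov V_G]^0/\langle\sigma\rangle$.
\end{lem}

\begin{proof}
We have $\H^1(\mu_d,\mathcal K^\times/\bar k^\times)\subset\H^2(\mu_d,\bar k^\times)=0$, so an invariant class contains an invariant divisor. Each free orbit is equivalent to $\sigma$, whence the first claim. A function with divisor supported on $\ov V_G$ is an eigenvector for $\mu_d$. It is therefore a power of the function with divisor $\sigma-d\rho$, for a fixed $\rho\in\ov V_G$, times a function on $\ov C_G/\mu_d=\P^1$. So the relations among the points of $\ov V_G$ are generated by $\sigma-d\rho$ and $d\,\Z[\ov V_G]^0$.
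\end{proof}

We regard $V_F$ and $V_G$ as the subschemes of $X$ given by $x_2=x_3=0$ and by $x_0=x_1=0$. Let $\widetilde X$ be the blow-up of $X$ in $V_G$. The coordinates $(x_0:x_1)$ define a morphism $\pi\colon\widetilde X\to\P^1$, and the exceptional divisor $E\cong\P^1\times V_G$ is geometrically a union of $d$ disjoint sections $E_\rho$. The fibre over a root $\xi$ of $F$ consists of $d$ lines $L_{\xi\rho}$, which meet only in the point $\xi\in\ov V_F$. The line $L_{\xi\rho}$ meets $E$ transversally in one point, which lies on $E_\rho$.

Let $B\subset\P^1$ be given by $F\neq0$, and put $Y=\pi^{-1}(B)$ and $E_B=E\cap Y$. The projection $U_F\to B$ is a $\mu_d$-torsor. The map
\begin{equation}\label{cover}
U_F\times C_G\to X,\qquad\big((x_0,x_1),(x_2:x_3:z)\big)\mapsto(zx_0:zx_1:x_2:x_3),
\end{equation}
identifies $U_F\times C_G$ with $U_F\times_BY$. Thus $Y=(U_F\times C_G)/\mu_d$ for the diagonal action, and $E_B$ pulls back to $U_F\times V_G$.

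\begin{prop}\label{mor}
Pull-back along $(\ref{cover})$ is an isomorphism from $\Pic(\ov X,\ov V_G)$ onto the group $\Mor_{\mu_d}(\ov U_F,\ov P_G)$ of equivariant morphisms.
\end{prop}

\begin{proof}
We work over $\bar k$. A line bundle on $\widetilde X$ which is trivial on $E$ comes from $X$, and the regular functions on $E$ come from $V_G$. Hence $\Pic(X,V_G)\cong\Pic(\widetilde X,E)$.

Given a pair $(\sL,\tau)$ on $Y$, extend $\sL$ to $\widetilde X$. Then $\tau$ is a rational section of $\sL|_E$ with divisor supported on the points $L_{\xi\rho}\cap E$. The extension can be changed precisely by combinations of the $L_{\xi\rho}$, and exactly one such change makes $\tau$ a trivialisation. Hence $\Pic(\widetilde X,E)\cong\Pic(Y,E_B)$.

Since pairs have no non-trivial automorphisms, Galois descent identifies the last group with $\Pic(U_F\times C_G,U_F\times V_G)^{\mu_d}=\Mor_{\mu_d}(U_F,P_G)$.
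\end{proof}

An equivariant homomorphism $A_F\to A_G$ sends $T_F=A_F^{\mu_d}$ to $T_G$, and so induces a homomorphism of Jacobians. From now on we write
\[
W=\Hom_{\mu_d}(J_F,J_G).
\]

\begin{theo}\label{Pic}
There are compatible exact sequences of $\Ga$-modules
\begin{gather}
0\to\Z h\to\Pic(\ov X)\to\Hom_{\mu_d}(A_F,A_G)\to0,\label{P1}\\
0\to\Lambda\to\Pic(\ov X)\to W\to0.\label{P2}
\end{gather}
The map in $(\ref{P1})$ and the degree $\sL\mapsto\sL\cdot h$ identify $\Pic(\ov X)$ with
\[
\{(\phi,m)\in\Hom_{\mu_d}(A_F,A_G)\oplus\Z\ :\ \phi_*(c_F)=m\,c_G\ \text{in}\ \H^1(\mu_d,A_G)\simeq\Z/d\}.
\]
\end{theo}

\begin{proof}
Work over $\bar k$; all maps below are canonical, hence $\Ga$-equivariant. By (A), a morphism $s\colon U_F\to P_G$ has the form $\phi\circ\iota+z$ with $z\in P_G$. It is equivariant if and only if $\phi$ is equivariant and
\begin{equation}\label{equiv}
\zeta z-z=\phi([\zeta x_*-x_*])\quad\text{for all }\zeta\in\mu_d.
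\end{equation}
Since $\H^1(\mu_d,P_G)=0$, a solution $z$ exists for every equivariant $\phi$. This gives an exact sequence
\[
0\to P_G^{\mu_d}\to\Mor_{\mu_d}(U_F,P_G)\to\Hom_{\mu_d}(A_F,A_G)\to0.
\]
A pair $(\O_X(m),\tau)$ pulls back along (\ref{cover}) to the constant family $(\O_{C_G}(m),\tau)$. By Lemma \ref{triv} and Proposition \ref{mor}, $P_G^{\mu_d}$ is therefore the inverse image of $\Z h$ under the surjection $\Pic(X,V_G)\to\Pic(X)$. This proves (\ref{P1}).

The fibres of $\pi$ are hyperplane sections, so the degree of $z$ is $\sL\cdot h$. Thus (\ref{equiv}) gives $\phi_*(c_F)=(\sL\cdot h)c_G$. This relation determines $\sL\cdot h$ modulo $d$, and $h$ maps to $(0,d)$. The last statement follows.

Since $\pi$ has a section and $\Pic(B)=0$, the group $\Pic(Y)$ is the group of sections of the relative Picard scheme, that is, $\Mor_{\mu_d}(U_F,\Pic_{C_G})$. Such morphisms extend to $C_F$, which has a $\mu_d$-fixed point. We obtain an exact sequence
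\[
0\to\Pic(C_G)^{\mu_d}\to\Pic(Y)\to W\to0.
\]
By Lemma \ref{fixed}, the first term is generated by the sections $E_\rho$. Hence $W$ is the quotient of $\Pic(\widetilde X)$ by the classes of the $E_\rho$ and $L_{\xi\rho}$, which is $\Pic(X)/\Lambda$.
\end{proof}

In particular, $\Lambda$ is saturated in $\Pic(\ov X)$. For the Fermat surface this is due to Degtyarev \cite{Deg}.

\section{Differential $\Delta$}\label{s3}

Let $\mu$ be the sheaf of all roots of unity, and let $D$ be the torsion subgroup of $A_G(\bar k)$. The quotient $A_G(\bar k)/D$ is a $\Q$-vector space. It follows that $D$ and $A_G$ have the same cohomology in degrees $\geq2$ for $\mu_d$ and $\fG$, and also in degree $1$ for $\mu_d$, because that cohomology is killed by $d$. Likewise $\H^2(\Ga,D^{\mu_d})=\H^2(k,T_G)$ and $\H^3(k,\mu)=\H^3(k,\bar k^\times)$. We do not keep track of the universal signs in the compatibilities below.

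Put $X^\circ=X\setminus V_F$, and let $\mathsf K=\RG(\ov X^\circ,\ov V_G;\mu)$ be the relative \'etale cohomology, viewed in the derived category of discrete $\Ga$-modules. Removing finitely many points from $\ov X$ does not change its cohomology in degrees $\leq2$, and $\H^1(\ov X,\mu)=0$. Hence
\[
\H^0(\mathsf K)=0,\qquad\H^1(\mathsf K)=\H^0(\ov V_G,\mu)/\mu=D^{\mu_d},\qquad\H^2(\mathsf K)=\H^2(\ov X,\mu).
\]

\begin{lem}\label{purity}
The natural map $\mathsf K\to\RG(\ov Y,\ov E_B;\mu)$ is an isomorphism.
\end{lem}

\begin{proof}
Work over $\bar k$ and put $\widetilde X^\circ=\widetilde X\setminus V_F$. By proper base change for the blow-up, $\mathsf K=\RG(\widetilde X^\circ,E;\mu)$. The complement $Z$ of $Y$ in $\widetilde X^\circ$ is a disjoint union of affine lines, each meeting $E$ transversally in one point. By purity, the restriction $\H^i_Z(\widetilde X^\circ,\mu)\to\H^i_{Z\cap E}(E,\mu)$ is identified with $\H^{i-2}(Z,\Q/\Z)\to\H^{i-2}(Z\cap E,\Q/\Z)$, which is an isomorphism. So the relative cohomology with support in $Z$ vanishes.
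\end{proof}

Let $\sA$ be the twist of $A_G\times B$ by the torsor $U_F\to B$. Let $\sD_n$ be its $n$-torsion sheaf, and let $\sD$ be the union of the $\sD_n$. The covering $\ov U_F\to B$ is Galois with group $\fG$, and $\sD$ is the sheaf attached to the $\fG$-module $D$.

On $Y$ we have the Kummer sequence $0\to j_!\mu_n\to\G\to\G\to0$, where $j$ is the inclusion of $Y\setminus E_B$ and $\G=\Ker(\G_{m,Y}\to\G_{m,E_B})$. Here $\pi_*\G=0$, and $\mathrm R^1\pi_*\G$ is the twist of $P_G$. This gives a morphism $\sA[-1]\to\mathrm R\pi_*\G$. Passing to the fibres of multiplication by $n$ gives a morphism $\sD_n[-1]\to\mathrm R\pi_*j_!\mu_n$, which identifies $\sD_n$ with $\mathrm R^1\pi_*j_!\mu_n$. We also have $\pi_*j_!\mu_n=0$ and $\mathrm R^2\pi_*j_!\mu_n=\Z/n$. By Lemma \ref{purity} we obtain a morphism
\begin{equation}\label{DK}
\RG(\ov B,\sD)[-1]\to\mathsf K,
\end{equation}
which is the identity of $D^{\mu_d}$ in degree $1$, and an exact sequence
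\begin{equation}\label{Leray}
0\to\H^1(\ov B,\sD)\to\H^2(\ov X,\mu)\to\Q/\Z.
\end{equation}
The last map is restriction to a fibre. It sends the cycle class of $\sL\otimes r\in\Pic(\ov X)\otimes\Q/\Z$ to $(\sL\cdot h)r$. By construction, if a pair $(\sL,\tau)$ of degree zero defines the section $s\in\sA(\ov B)$, then the cycle class of $\sL\otimes\frac1n$ is the image of the Kummer class of $s$ in $\H^1(\ov B,\sD_n)$.

\begin{prop}\label{theta}
There is an exact sequence of $\Ga$-modules
\[
0\to\Z h\otimes\Q/\Z\to\H^2(\ov X,\mu)\stackrel\theta\longrightarrow\sH\to0.
\]
On $\H^1(\ov B,\sD)$ the map $\theta$ is restriction to $\ov U_F$. On $\Pic(\ov X)\otimes\Q/\Z$ it is induced by $(\ref{P1})$.
\end{prop}

\begin{proof}
By (B) we have $\H^1(\ov U_F,D)^{\mu_d}=\sH$. By Lemma \ref{triv}, the Hochschild--Serre spectral sequence for $\ov U_F\to\ov B$ gives an exact sequence
\[
0\to\Z/d\to\H^1(\ov B,\sD)\to\sH\to0.
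\]
The class $h$ is primitive, as it has degree $1$ on a line. Since $h\cdot h=d$, sequence (\ref{Leray}) shows that
\begin{equation}\label{sum}
\H^2(\ov X,\mu)=\H^1(\ov B,\sD)+\Z h\otimes\Q/\Z,
\end{equation}
and that the two summands meet in the cyclic group of order $d$ generated by $h\otimes\frac1d$.

We claim that this element restricts to zero in $\H^1(\ov U_F,D)$. As in (\ref{Leray}), that group injects into $\H^2(\ov U_F\times\ov C_G,\ov U_F\times\ov V_G;\mu)$. There our class is pulled back from the class of $\O(1)\otimes\frac1d$ in $\H^2(\ov C_G,\ov V_G;\mu)=\Q/\Z$, which is zero because $\O(1)$ has degree $d$. This proves the claim. Comparing orders, we see that $h\otimes\frac1d$ generates the kernel of $\H^1(\ov B,\sD)\to\sH$. So we can define $\theta$ as restriction on the first summand of (\ref{sum}) and zero on the second, and the sequence is exact.

The group $\Pic(\ov X)\otimes\Q/\Z$ is generated by $\Z h\otimes\Q/\Z$ and the elements $\sL\otimes\frac1n$ with $\sL\cdot h=0$. For such an $\sL$, the section $s$ becomes $\phi\circ\iota+z$ on $\ov U_F$. By (B), its Kummer class is the restriction of $\phi$ to $A_F[n]$.
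\end{proof}

The Galois coverings $\ov B\to B$ and $\ov U_F\to B$ give a commutative diagram with exact rows
\begin{equation}\label{diag}
\begin{split}
\xymatrix{
\H^1(B,\sD)\ar[r]\ar@{=}[d]&\H^1(\ov B,\sD)^\Ga\ar[r]^{\partial}\ar[d]^\theta&\H^2(k,T_G)\ar[r]\ar@{^{(}->}[d]&\H^2(B,\sD)\ar@{=}[d]\\
\H^1(B,\sD)\ar[r]&\sH^\Ga\ar[r]^{\partial'}&\H^2(\fG,A_G)\ar[r]&\H^2(B,\sD)}
\end{split}
\end{equation}

\begin{lem}\label{tg}
We have $\partial'=\pm\beta$.
\end{lem}

\begin{proof}
By functoriality in the coefficients, it is enough to show that the transgression of $\mathrm{id}\in\Hom(A_F[n],A_F[n])=\H^1(\ov U_F,A_F[n])$ is $\pm e_n$. Let $M=\Mor(\ov U_F,\ov A_F)$. The two-term complex of $\fG$-modules $n\colon M\to M$ maps to $\RG(\ov U_F,A_F[n])$, inducing the identity in degree $0$ and the Kummer map in degree $1$. By (B), $\mathrm{id}$ is the Kummer class of $\iota$. The class of $\iota$ in $M/nM$ is invariant, because $g\iota-\iota$ is the constant $-[gx_*-x_*]$. Its transgression is computed, up to sign, by dividing this cocycle by $n$ and taking the coboundary. We can divide inside the constants, and the result is $\pm e_n$.
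\end{proof}

\begin{prop}\label{d3}
The image of $\H^2(\ov X,\mu)^\Ga$ under $\theta$ is $\Ker(\chi\circ\beta)$. Up to sign, the differential $\H^2(\ov X,\mu)^\Ga\to\H^3(k,\mu)$ of the Hochschild--Serre spectral sequence is $\Delta\circ\theta$.
\end{prop}

\begin{proof}
The group $\Ga$ fixes $\Z h\otimes\Q/\Z$. By (\ref{sum}), the image in question is thus $\theta(\H^1(\ov B,\sD)^\Ga)$. By (\ref{diag}), Lemma \ref{tg} and (\ref{chi}), it lies in $\Ker(\chi\circ\beta)$. Conversely, suppose that $\partial'(\varphi)\in\H^2(k,T_G)$. This class dies in $\H^2(B,\sD)$, so it equals $\partial(x)$ for some $x$. Then $\varphi-\theta(x)$ lies in $\Ker(\partial')$, so it comes from $\H^1(B,\sD)$, and hence from $\H^1(\ov B,\sD)^\Ga$. This proves the first claim.

Let $\mathsf L=\RG(\ov X^\circ,\mu)$. Restriction to $\ov V_G$ gives a morphism of distinguished triangles
\[
\big(\mu\to\mathsf L\to\tau_{\geq1}\mathsf L\big)\longrightarrow\big(\mu\to\H^0(\ov V_G,\mu)\to D^{\mu_d}\big)
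\]
and a triangle $D^{\mu_d}[-1]\to\mathsf K\to\tau_{\geq1}\mathsf L$. Since $\H^1(\mathsf L)=0$, the latter is the truncation triangle $\tau_{\leq1}\mathsf K\to\mathsf K\to\tau_{\geq2}\mathsf K$. Therefore our differential is the composition
\[
\H^2(\mathsf K)^\Ga\stackrel{d_2}{\longrightarrow}\H^2(k,\H^1(\mathsf K))=\H^2(k,T_G)\to\H^3(k,\mu),
\]
where $d_2$ is the differential in the hypercohomology spectral sequence of $\mathsf K$. By (\ref{DK}), $d_2$ restricts to $\pm\partial=\pm\beta\circ\theta$ on $\H^1(\ov B,\sD)^\Ga$. It vanishes on $\Z h\otimes\Q/\Z$, because $\O(1)$ can be trivialised along $V_G$ over $k$. We conclude by (\ref{sum}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorem \ref{Pic} and Proposition \ref{theta}, since $\Br(\ov X)$ is the quotient of $\H^2(\ov X,\mu)$ by $\Pic(\ov X)\otimes\Q/\Z$.

Let $\mathcal B$ be the second hypercohomology group of $\Ga$ with coefficients in $\tau_{\geq1}\RG(\ov X,\G_m)$. There are standard exact sequences
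\begin{gather*}
\Br(k)\to\Br(X)\to\mathcal B\to\H^3(k,\bar k^\times),\\
0\to\H^1(k,\Pic(\ov X))\to\mathcal B\to\Br(\ov X)^\Ga,
\end{gather*}
and the resulting map $\H^1(k,\Pic(\ov X))\to\H^3(k,\bar k^\times)$ is $\pm d_{1,1}$. The groups $\H^i(\ov X,\G_m)$ are torsion for $i\geq2$. So the sequence $0\to\mu\to\G_m\to\G_m\otimes\Q\to0$ gives a triangle
\[
\tau_{\geq1}\RG(\ov X,\mu)\to\tau_{\geq1}\RG(\ov X,\G_m)\to(\Pic(\ov X)\otimes\Q)[-1],
\]
and hence an exact sequence
\[
(\Pic(\ov X)\otimes\Q)^\Ga\to\H^2(\ov X,\mu)^\Ga\to\mathcal B\to0,
\]
compatible with the maps to $\H^3(k,\bar k^\times)$ and to $\Br(\ov X)$. By (\ref{P1}) and Proposition \ref{theta}, the image of the first map is $\theta^{-1}(\sH_k)$. Proposition \ref{d3} now gives $\mathcal B\cong\Pi(F,G)$, and identifies $\mathcal B\to\H^3(k,\bar k^\times)$ with $\pm\Delta$. The kernel of $\mathcal B\to\Br(\ov X)=\sH/\sH_\alg$ is $\Pi_\alg(F,G)$. This proves (ii) and (iii); recall that $\H^3(k,\bar k^\times)=0$ for a number field $k$.
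\end{proof}

\begin{rem}\label{coprime}
For $n$ coprime to $d$ the answer simplifies to
\[
\big(\Br(X)/\Br_0(X)\big)[n]\cong\Hom_\fG(J_F[n],J_G[n])\big/(W^\Ga/n).
\]
Indeed, $P_F$ has a $\fG$-invariant point of degree $d$, so $dc_F=0$ and $e_n=0$. For a prime $\ell\nmid d$, averaging over $\mu_d$ splits the $\ell$-primary part of $\sH$ into a part coming from the Jacobians and $\Hom(T_F,T_G)\otimes\Q_\ell/\Z_\ell$. The invariants of the latter lie in $\sH_k$, because $\Hom(T_F,T_G)\otimes\Z_\ell$ is a direct summand of a permutation module. Finally, $\sH_k$ is divisible, so $(\sH^\Ga/\sH_k)[n]=\sH^\Ga[n]/\sH_k[n]$.
\end{rem}

\section{Transcendental Brauer group}\label{s4}

Fix a generator $\zeta$ of $\mu_d$. We write $M\{\ell\}$ for the $\ell$-primary subgroup of $M$.

\begin{lem}\label{torus}
A class $x\in\H^2(\ov X,\mu)$ lies in $\Lambda\otimes\Q/\Z$ if and only if $\theta(x)$ takes values in $T_G$.
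\end{lem}

\begin{proof}
Theorem \ref{Pic} gives $\Lambda/\Z h=\Hom_{\mu_d}(A_F,T_G)$. So it suffices to show that every equivariant homomorphism $A_F[n]\to T_G[n]$ extends to an equivariant homomorphism $A_F\to T_G$. The quotient $S=A_F/(1-\zeta)A_F$ is a torus, since $1-\zeta$ is an isogeny on $J_F$. By Lemma \ref{triv}, the kernel of $1-\zeta$ on $A_F$ is connected. Hence $A_F[n]/(1-\zeta)A_F[n]=S[n]$. Now every homomorphism $S[n]\to T_G[n]$ extends to a homomorphism of tori.
\end{proof}

\begin{prop}\label{crit}
Let $\ell$ be a prime. Assume that one of the following holds.

$(\alpha)$ $\Hom_\fG(J_F[\ell],J_G[\ell])=0$.

$(\beta)$ For every $n$, some element of $\Ga$ acts trivially on $A_F[\ell^n]$ and as $\zeta$ on $A_G[\ell^n]$.

Then $\H^1(k,\Lambda)\{\ell\}\cong\H^1(k,\Pic(\ov X))\{\ell\}\cong\Pi(F,G)\{\ell\}$. In particular, $\Br(X)\{\ell\}\subset\Br_1(X)$.
\end{prop}

\begin{proof}
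We first show that every $\fG$-equivariant $\varphi\colon A_F[\ell^n]\to A_G[\ell^n]$ takes values in $T_G=A_G^{\mu_d}$. Under $(\beta)$ this is clear, since $\zeta\varphi=\varphi$. In general, $\varphi$ induces a map $J_F[\ell^n]\to J_G[\ell^n]$. If this map is non-zero, it has a multiple of order $\ell$, which contradicts $(\alpha)$.

By Lemma \ref{torus}, the modules $\Lambda\otimes\Q_\ell/\Z_\ell$, $\Pic(\ov X)\otimes\Q_\ell/\Z_\ell$ and $\H^2(\ov X,\mu)\{\ell\}$ thus have the same $\Ga$-invariants. The three groups in the statement are the quotients of these invariants by their maximal divisible subgroups.
\end{proof}

We recall a theorem of Raynaud. Let $v$ be a discrete valuation of $k$ of residue characteristic $\ell>0$, with inertia group $I_v$. The characters $I_v\to\ov\F_\ell^\times$ form a group isomorphic to $\Z_{(\ell)}/\Z$, in which the fundamental characters of level $r$ correspond to the fractions $\ell^i/(\ell^r-1)$, see \cite[\S1.7]{Ser72}. By \cite[Cor.~3.4.4]{Ray}, if $J$ is an abelian variety with good reduction at $v$, then every character of $I_v$ occurring in $J[\ell]\otimes\ov\F_\ell$ is a product of the fundamental characters of some level, with exponents between $0$ and $v(\ell)$. So it is represented by a number in the interval $[0,v(\ell)/(\ell-1)]$.

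\begin{proof}[Proof of Theorem \ref{twist}]
In both cases $(F,G)$ is the twist of a pair $(F_0,G_0)$ by a Kummer cocycle $\kappa\colon\Ga\to\mathfrak a$, where $\mathfrak a$ acts by diagonal substitutions preserving $F_0$ and $G_0$. In case (a), $F_0=F$ and $\mathfrak a=\mu_d$ scales $x_2$ and $x_3$. In case (b), $F_0=x_0^d+x_1^d$, $G_0=-x_2^d-x_3^d$, and $\mathfrak a=\mu_d^3$ scales $x_1,x_2,x_3$ separately. In both cases $\mathfrak a$ contains an element which acts trivially on $C_{F_0}$ and as $\zeta$ on $C_{G_0}$.

Let $v$ run over the valuations in the statement. Their residue characteristics do not divide $d$, so $I_v$ fixes $k(\mu_d)$, and $\kappa$ is a homomorphism on $\Gal(\bar k/k(\mu_d))$. By assumption, the subgroups $\kappa(I_v)$ generate $\mathfrak a$. At each $v$, the groups $A_{F_0}$ and $A_{G_0}$ extend to extensions of abelian schemes by tori. So $I_v$ acts trivially on their torsion points of order prime to the residue characteristic.

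If $\ell\mid d$, a suitable product of elements of the groups $I_v$ therefore satisfies $(\beta)$.

Let $\ell\nmid d$. We check $(\alpha)$. Decompose
\[
M=\Hom_{\mu_d}(J_{F_0}[\ell],J_{G_0}[\ell])\otimes\ov\F_\ell=\bigoplus_\psi M_\psi
\]
according to the characters $\psi$ of $\mathfrak a$. The trivial character does not occur, because $J_{G_0}[\ell]^{\mu_d}=0$. Over $k(\mu_d)$, twisting by $\kappa$ tensors $M_\psi$ with $\psi\circ\kappa$. So if $(\alpha)$ fails, then $(\psi\circ\kappa)^{-1}$ occurs in $M$ for some $\psi\neq1$. Choose $v$ such that $\psi\circ\kappa$ is non-trivial on $I_v$. Then $I_v$ acts non-trivially on $M$, so $v$ has residue characteristic $\ell$. By Raynaud's theorem, $\psi\circ\kappa$ is represented by a number of absolute value at most $v(\ell)/(\ell-1)<1/d$. But a non-trivial character of order dividing $d$ is represented by a number in $\frac1d\Z\setminus\Z$, a contradiction.

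Thus Proposition \ref{crit} applies to every $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
Choose a smooth $\Z$-algebra $R$ with fraction field $k$ which contains the coefficients of $F$ and $G_0$, and in which $(d+1)!$ and the two discriminants are invertible. The valuations given by the height one primes of $R$ are admissible, since $v(p)=1$ when the residue characteristic is $p>0$. Let $\Sigma$ be the group of classes all of whose valuations at these primes are divisible by $d$. It is an extension of $\Pic(R)[d]$ by $R^\times/R^{\times d}$. So it is finite, because $R^\times$ and $\Pic(R)$ are finitely generated \cite[Ch.~2, \S7]{Lang}. If $a$ has order $d$ modulo $\Sigma$, then condition (a) holds.
\end{proof}

\section{Large Galois groups}\label{s5}

For a divisor $n>1$ of $d$, let $J_{F,n}\subset\ov J_F$ be the identity component of the kernel of $\Phi_n(\zeta)$, where $\Phi_n$ is the cyclotomic polynomial. It carries an action of $\Z[\zeta_n]$, and $\ov J_F$ is isogenous to the product of the $J_{F,n}$. The regular differentials on $C_F$ are the forms $R(x_0,x_1)\,dx_0\wedge dx_1/dF$ with $\deg R\leq d-3$. Hence
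\begin{equation}\label{mult}
\text{$\zeta\mapsto\zeta^i$ has multiplicity $i-1$ in $\H^0(\ov C_F,\Omega^1)$, for $1\leq i\leq d-1$.}
\end{equation}
It follows that the first homology of $J_{F,n}$ has rank $d-2$ over $\Z[\zeta_n]$.

For the rest of this section, $d$ is a power of a prime $p$. Let $\fh_F=\F_p[\ov V_F]^0/\langle\sigma\rangle$ be the heart of the permutation module. It is self-dual of dimension $d-2$. By Lemma \ref{fixed} we have $\fh_F\cong J_F[p]^{\mu_d}$. With $\lambda=1-\zeta_n$, this group contains $J_{F,n}[\lambda]$, and comparing orders gives $J_{F,n}[\lambda]\cong\fh_F$.

The operator $1-\zeta$ is nilpotent on $J_F[p]$, and the graded pieces for the filtration by the kernels of its powers embed into $\fh_F$. Therefore:
\begin{equation}\label{prop}
\text{$\mu_d\times\Gal(\bar k/k_F(\mu_d))$ acts on each $J_F[p^m]$ through a $p$-group.}
\end{equation}
The same statements hold for $G$.

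The following lemma is known \cite{Kl,Mor}; we include a short proof.

\begin{lem}\label{heart}
Let $N\subset\mathfrak S_d$ be either $\mathfrak A_d$ with $d\geq5$, or a transitive non-solvable group with $d=p$. Then the heart is an absolutely irreducible $N$-module.
\end{lem}

\begin{proof}
We work with functions with values in $\ov\F_p$, with standard basis $\epsilon_i$. Let $N=\mathfrak A_d$, and let $u$ be a non-constant function. For some $3$-cycle $c$, say on $\{1,2,3\}$, the function $(c-1)u$ is non-zero. If its values at $1$ and $2$, say, are different, then applying $(12)(45)-1$ gives a non-zero multiple of $\epsilon_1-\epsilon_2$. If its three values are equal, then $(12)(34)-1$ gives a non-zero multiple of $\epsilon_4-\epsilon_3$. So the submodule generated by $u$ contains all functions with sum zero.

Let $d=p$, and let $N$ act on $\F_p$ and contain the translations. The translation-invariant subspaces are the spaces $\mathcal P_m$ of polynomials of degree $\leq m$. The heart is $\mathcal P_{p-2}/\mathcal P_0$, and $\mathcal P_m^\perp=\mathcal P_{p-2-m}$. So if the heart is reducible, then $N$ preserves some $\mathcal P_m$ with $m\geq1$ and $2m<p$. For $g\in N$ and $i\leq m$, the function $x\mapsto g(x)^i$ is then given by a polynomial $u_i$ of degree $\leq m$. For $i<m$ the polynomials $u_1u_i$ and $u_{i+1}$ have degree $<p$ and agree on $\F_p$, so they are equal. Hence $u_m=u_1^m$, and $u_1$ is linear. Thus $N$ consists of affine maps and is solvable.
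\end{proof}

\begin{proof}[Proof of Theorems \ref{alt} {\rm(i)} and \ref{prime} {\rm(i)}]
Put $K=k_Fk_G(\mu_d)$. We distinguish two cases.

\emph{Case} I: $\Gal(F)$ is not solvable. Let $N$ be the last term of its derived series. It is perfect and satisfies the hypothesis of Lemma \ref{heart}. Since $k_F\cap k_G=k$ and $k_G(\mu_d)/k_G$ is abelian, we can view $N$ as a subgroup of $\Gal(K/k_G(\mu_d))$.

\emph{Case} II: $d=p$, $\mu_p\subset k$, and both Galois groups are solvable. (If $\Gal(G)$ is not solvable, we exchange $F$ and $G$ and are in Case I.) Then $\Gal(F)$ is a group of affine maps of $\F_p$, whose linear part is a character $\psi_F$ of order $>2$. Define $\psi_G$ similarly, and put $N=\Gal(F)=\Gal(K/k_G)$. The translation-invariant subspace of $\fh_F=\mathcal P_{p-2}/\mathcal P_0$ is the line $\mathcal P_1/\mathcal P_0$, on which $N$ acts by $\psi_F^{-1}$.

In both cases $\fh_F^N=0$. Let $k'=K^N$.

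\smallskip
\emph{Step} 1: $\H^1(k,\Lambda)=0$. By \cite[Lemma 2.1]{GS} we have $\Lambda/\Z h\cong M_F\otimes M_G$, where $M_F=\Z[\ov V_F]/\Z\sigma$. The group $N$ is transitive on $\ov V_F$, so $M_F^N=0$. The group $\H^1(N,M_F)$ consists of the characters of $N$ which vanish on the stabiliser of a point, and in both cases it is zero. Since $N$ is normal in $\Gal(F)\times\Gal(G)$ and acts trivially on $M_G$, we get $\H^1(k,\Lambda/\Z h)=0$, and hence $\H^1(k,\Lambda)=0$.

\smallskip
\emph{Step} 2: $\Pi(F,G)\{p\}=0$. By (\ref{prop}), $\mu_d\times\Gal(\bar k/k')$ acts on $J_G[p]$ through a $p$-group. So the image of a non-zero $\fG$-equivariant map $J_G[p]\to J_F[p]$ would contain a non-zero element of $\fh_F^N$. Hence there is no such map. Dualising with the Weil pairing gives condition $(\alpha)$ for $p$. We conclude by Proposition \ref{crit} and Step 1.

\smallskip
\emph{Step} 3: reduction for $\ell\neq p$. It remains to show that $\H^1(k,\Pic(\ov X))$ has no $\ell$-torsion for $\ell\neq p$. By (\ref{P2}) and Step 1, this group embeds into $\H^1(k,W)$, whose $\ell$-torsion is a quotient of $(W/\ell)^\Ga$. If a subgroup $\Ga'\subset\Ga$ acts on $W$ through a $p$-group, then $(W/\ell)^{\Ga'}=W^{\Ga'}/\ell$. By (\ref{prop}) this applies when $\Ga'$ contains $\Gal(\bar k/K)$ with index a power of $p$. So it suffices to find such a $\Ga'$ with $W^{\Ga'}=0$.

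\smallskip
\emph{Step} 4: Case II. Take $\Ga'=\Ker(\psi_F)\cap\Ker(\psi_G)$, and suppose that $M=W^{\Ga'}$ is non-zero. It is a lattice over $\Z[\zeta_p]$, and restriction to $\lambda$-torsion points gives an embedding
\[
M/\lambda\hookrightarrow\Hom(\fh_F,\fh_G)^{\Ga'}=(\fh_F\otimes\fh_G)^{\F_p\times\F_p}.
\]
The right-hand side is a line on which $\Ga$ acts by $(\psi_F\psi_G)^{-1}$. This character has order $>2$, because $k_F\cap k_G=k$. On the other hand, $M$ has rank one, so $\Ga$ acts on it by roots of unity of $\Q(\zeta_p)$. These are congruent to $\pm1$ modulo $\lambda$, a contradiction.

\smallskip
\emph{Step} 5: Case I. Take $\Ga'=\Gal(\bar k/K)$, and suppose that $W^{\Ga'}\neq0$. Then, for some $n$, there is a non-zero $K$-homomorphism from $A=J_{F,n}$ to $J_{G,n}$ which is linear over $\O=\Z[\zeta_n]$. Abelian varieties with an action of $\O$ form a semisimple category up to isogeny. So we can find $A'\subset J_{G,n}$, defined and simple over $k'$ in this category, such that the group $M$ of $\O$-linear $K$-homomorphisms $A\to A'$ is non-zero.

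By (\ref{prop}), $N=\Gal(K/k')$ acts on the $K$-endomorphisms of $A'$ through a $p$-group. As $N$ is perfect, it acts trivially. So $A'$ remains simple over $K$, and its algebra $\mathfrak D$ of $\O$-linear endomorphisms up to isogeny acts on $M\otimes\Q$, commuting with $N$.

Let $\delta$ be the dimension of the division algebra $\mathfrak D$ over $\Q(\zeta_n)$. Let $r$ be the $\O$-rank of the first homology of $A'$, and let $m$ be the multiplicity of $A'$ in $A$ over $K$. In characteristic zero the rational homology of $A'$ is a vector space over $\mathfrak D$, so $\delta\leq r$. Thus
\[
\mathrm{rk}_\O M=m\delta\leq mr\leq d-2.
\]
On the other hand, $M/\lambda$ is a non-zero $N$-submodule of $\Hom(A[\lambda],A'[\lambda])\simeq\fh_F^{\oplus r}$. By Lemma \ref{heart} its dimension is at least $d-2$. So both inequalities are equalities, and $M/\lambda\simeq\fh_F$ is absolutely irreducible.

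It follows that $\End_{\O[N]}(M)$ has rank one over $\O$, so $\delta=1$. Then $r=1$ and $m=d-2$, that is, $A$ is isogenous to $(A')^{d-2}$. Hence every character of $\mu_d$ of order $n$ has multiplicity divisible by $d-2$ in $\H^0(\ov C_F,\Omega^1)$. But there is such a character $\zeta\mapsto\zeta^i$ with $2\leq i\leq d-2$. If $n<d$, take $i=d/n$. If $n=d$, use that $(\Z/d)^\times\neq\{\pm1\}$ for a prime power $d\geq5$. This contradicts (\ref{mult}).
\end{proof}

\section{Examples}\label{s6}

\begin{proof}[Proof of Theorem \ref{alt} {\rm(ii)} when $d$ is not a prime power]
Let $p\neq q$ be primes dividing $d$.

\smallskip
\emph{Step} 1: the forms. In $\mathfrak S_d$ put $c=(1\,2\,\cdots\,d)$, $\tau_1=(1,p+1)$ and $\tau_2=(1,q+1)$. The four permutations $c\tau_1$, $\tau_1$, $\tau_2$, $(c\tau_2)^{-1}$ have product $1$. They generate $\mathfrak S_d$, since the group they generate contains all transpositions $(i,i+p)$ and $(i,i+q)$, with indices modulo $d$. The first has two cycles, of lengths $p$ and $d-p$, and the last has two cycles, of lengths $q$ and $d-q$.

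By Riemann's existence theorem and the Riemann--Hurwitz formula, these permutations are the monodromy of a covering $\P^1\to\P^1$ over $\ov\Q$. Placing the first and last branch points at $0$ and $\infty$, we can write this covering as $P^p/Q^q$, where
\[
P=l_1l_2^{d/p-1},\qquad Q=l_3l_4^{d/q-1}
\]
for pairwise non-proportional linear forms $l_i$. Let $k$ be a number field containing their coefficients and $\mu_{pq}$. Write $P,Q$ for these forms in $x_0,x_1$, and $P',Q'$ for the same forms in $x_2,x_3$. For $s,t\in k^\times$ consider
\[
F=sP^p+Q^q,\qquad G=tP'^p+Q'^q.
\]
By Hilbert's irreducibility theorem we can fix $s$ with $\Gal(F)=\mathfrak S_d$.

\smallskip
\emph{Step} 2: the class. Let $\eta$ be a primitive $q$-th root of unity, and put
\[
u=\frac{Q'-Q}{Q'-\eta Q}.
\]
Assume that $X$ is smooth. We claim that the cyclic algebra $\alpha=(t/s,u)_p$ is unramified on $X$. Along a curve in the divisor of $u$ we have $Q'^q=Q^q$, and hence $sP^p=tP'^p$. The forms $P$ and $P'$ do not both vanish on this curve, because $P=P'=0$ is a union of lines, none of which lies in $Q'^q=Q^q$. So $t/s=(P/P')^p$ in the function field of the curve, and the residue is trivial. By purity $\alpha\in\Br(X)$, and clearly $\alpha\in\Br_1(X)$.

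\smallskip
\emph{Step} 3: the fibre $t=0$. Let $X_0$ be the surface $F=Q'^q$. We claim that $X_0$ is geometrically integral and that $u$ is not a $p$-th power in $\bar k(X_0)$.

Put $x=x_1/x_0$, $r=F/Q^q\in \bar k(x)$ and $w=Q'/Q$. On $X_0$ we have $w^q=r$ and $u=(w-1)/(w-\eta)$. The extension of $\bar k(r)$ obtained by adjoining $w$ and $u^{1/p}$ has degree $pq$, and its Galois closure is solvable. The Galois closure of $\bar k(x)/\bar k(r)$ has group $\mathfrak S_d$, and $\mathfrak A_d$ is perfect and transitive. So the two extensions are linearly disjoint.

Over their compositum, the equation $Q'=wQ(1,x)$ in $x_2,x_3$ defines an integral curve, since it has the form $l_3l_4^{d/q-1}=\text{const}$. Thus the generic fibre over the $x$-line of the covering of $\ov X_0$ given by $u^{1/p}$ is integral. No plane $l(x_0,x_1)=0$ is a component of $\ov X_0$, so the claim follows.

\smallskip
\emph{Step} 4: the choice of $t$. The assertions of Step 3 remain true modulo almost all primes of $k$. Choose such a prime $v\nmid p$, at which $s$ is a unit, and an element $\varpi\in k$ with $v(\varpi)=1$. By Hilbert's irreducibility theorem, there is $t=\varpi(1+\varpi z)$ with $z\in\Z$ such that $G$ has Galois group $\mathfrak S_d$ over $k_F$. Then $k_F\cap k_G=k$.

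The reduction of $X$ at $v$ is that of $X_0$, so it is integral. Its generic point defines a valuation of $k(X)$ with uniformiser $t$. The residue of $\alpha$ at this valuation is the class of $u^{\pm1}$ modulo $p$-th powers, which stays non-trivial over $\ov\F_v$. The residue of a constant class becomes trivial over $\ov\F_v$. Hence $\alpha\notin\Br_0(X)$.
\end{proof}

\begin{rem}\label{literal}
In \cite[Thm.~1.1]{GS} the Jacobians are assumed not to be isogenous, while the proof uses $\Hom(\ov J_F,\ov J_G)=0$. The stronger assumption is needed. Indeed, take $s$ and $t$ above to be independent variables. Over the Hilbertian field $k(s,t)$ the two Galois groups are independent copies of $\mathfrak S_d$, and the $t$-adic residue shows that $\alpha$ is not constant.

Suppose that $J_F$ and $J_G$ were geometrically isogenous. Specialising $t$, we would find that $J_F$ is isogenous to an abelian variety defined over $\ov\Q$. Then $J_F$ would be defined over $\ov\Q$, and by Torelli's theorem so would $C_F$, with its automorphisms. So the cross-ratios of the roots of $F$ would be constant. This is false, because exactly two roots collide when $s$ approaches the value corresponding to $\tau_1$.
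\end{rem}

The remaining examples are twists of forms with many automorphisms.

\begin{lem}\label{finite}
Let $F_0$ be a binary form of degree $d$ over $\ov\Q$ with non-zero discriminant, preserved by a finite group $\g\subset\mathrm{GL}_2(\ov\Q)$. Let $\n\subset\g$ be a normal subgroup of prime index $\ell\nmid d$. Assume that $C_{F_0}/\g$ has genus zero and that $C_{F_0}/\n$ has positive genus. Let $\g'$ be $\g$ or $\n$.

Then there are forms $F$ and $G$ over a number field $k\supset\mu_d$, with $k_F\cap k_G=k$, whose Galois groups are the permutation groups induced by $\g$ and $\g'$ on the roots of $F_0$, and such that $\Br_1(X)/\Br_0(X)$ has an element of order $\ell$.
\end{lem}

\begin{proof}
Choose a number field over which $\mu_d$, $\g$, the linear factors of $F_0$ and all endomorphisms of $J_{F_0}$ are defined. Over a suitable finite extension $k$ of it there is a surjection $\Ga\to\g\times\g'$. Twist $F_0$ by its two components. By Hilbert's Theorem 90 this gives binary forms $F$ and $G$ over $k$, which have the required splitting fields.

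We have $W=\End_{\mu_d}(J_{F_0})$, with $(g,g')$ acting by $\phi\mapsto g'\phi g^{-1}$. The assumptions on the genera say that $\sum_{g\in\g}g=0$ and $\sum_{g\in\n}g\neq0$ in $W$. Hence $W^\Ga=0$ and $W^{\n\times\n}\neq0$. The group $\Ga$ acts on the saturated sublattice $W^{\n\times\n}$ through an $\ell$-group, so $(W/\ell)^\Ga\neq0$. Therefore $\H^1(k,W)[\ell]\neq0$.

The action of $\mu_d$ on $\ov X$ which scales $x_2$ and $x_3$ is trivial on $\Lambda$, and the sum of the elements of $\mu_d$ kills $W$. As $\ell\nmid d$, averaging splits the sequence of $\Ga$-modules obtained by tensoring (\ref{P2}) with $\Z_\ell$. So $\Br_1(X)/\Br_0(X)=\H^1(k,\Pic(\ov X))$ has an element of order $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt} {\rm(ii)} for $d=4$]
Put $\Phi_\pm=x^4\pm2\sqrt{-3}\,x^2y^2+y^4$ and $T=xy(x^4-y^4)$, so that
\[
\Phi_+^3-\Phi_-^3=12\sqrt{-3}\,T^2.
\]
Let $F_0=\Phi_+$, and let $\g\simeq\mathrm{SL}_2(\F_3)$ be the reflection group no.~4 of \cite{ST}, whose ring of invariants is generated by $\Phi_+$ and $T$. It acts on the roots of $F_0$ as $\mathfrak A_4$, and $U_{F_0}/\g$ is the affine line with coordinate $T$. Its quaternion subgroup $\n$, of index $3$, is generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$, and also fixes $\Phi_-$. So $U_{F_0}/\n$ dominates the genus one curve $1-\Phi_-^3=12\sqrt{-3}\,T^2$. Apply Lemma \ref{finite} with $\g'=\g$ and $\ell=3$.
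\end{proof}

\begin{proof}[Proof of Theorem \ref{prime} {\rm(ii)}]
Suppose that at least one of the two groups is dihedral, so that $\Pi_{f,g}=0$ by \cite[Prop.~1.3]{GS}. Let $F_0=x^p+y^p$. Let $\n$ be generated by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, and let $\g$ be generated by $\n$ and $(x,y)\mapsto(y,x)$. Then $U_{F_0}/\g$ is the affine line with coordinate $xy$, and $U_{F_0}/\n$ is the curve $(x^p-y^p)^2=1-4(xy)^p$, of genus $(p-1)/2$. Apply Lemma \ref{finite} with $\ell=2$.

If both groups are cyclic, then $\Pi_{f,g}\simeq\Z/p$ by \cite[Prop.~1.3]{GS}. Let $k$ be a number field containing the field of definition of the geometric Picard group of the Fermat surface of degree $p$, and hence $\mu_p$. Let $s,t\in k^\times$ be independent modulo $p$-th powers. By \cite[\S5, Example 2]{GS}, the surface $x_0^p+sx_1^p+tx_2^p+stx_3^p=0$ has $\H^1(k,\Pic(\ov X))=0$. We regroup its equation as
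\[
x_0^p+stx_3^p=-sx_1^p-tx_2^p.
\]
The splitting fields of the two sides are $k(\sqrt[p]{st})$ and $k(\sqrt[p]{s/t})$. They are cyclic of degree $p$, and linearly disjoint since $p$ is odd.
\end{proof}

\end{document}
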